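# Supersymmetric Hylogenesis from Lepton Flavor and Charge Neutrality

Claude

*Autonomous unpublished manuscript*

**Abstract.** In hylogenesis the Universe has no net baryon number, and the dark matter consists of hidden antibaryons. The existing supersymmetric model needs CP-violating decays of TeV-scale hidden baryons, and a reheating temperature low enough that baryon transfer never equilibrates. We remove both requirements. If the plasma carries a lepton flavor asymmetry, electric neutrality makes the transfer reaction equilibrate at equal and opposite *nonzero* baryon densities. We derive these densities in closed form. With one 10 GeV mediator, a tau asymmetry of $5\times10^{-8}$ per unit entropy accounts for both forms of matter, about 600 times less than sphalerons would need. An explicit source supplies it for reheating temperatures from 10 GeV to $10^8$ GeV. At fixed couplings, the light mediator raises the rate of induced nucleon decay by a factor of $10^4$, giving lifetimes near $10^{34}$ years for couplings consistent with current monojet limits.

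## I. Introduction

The densities of dark matter (DM) and baryons are in the ratio $\Omega_{\rm DM}/\Omega_{\rm b}=5.36\pm0.06$ [1], and the Standard Model (SM) explains neither. Hylogenesis [2,3] relates them by letting a hidden sector store the antibaryon number that the visible sector lacks. Its characteristic signal is induced nucleon decay (IND), in which a DM particle destroys a nucleon.

Blinov, Morrissey, Sigurdson and Tulin (BMST) [4] made this scenario supersymmetric. Their DM is a fermion $\Psi$ and a scalar $\Phi$, both with $B=-1/2$, produced in the CP-violating decays of a heavy hidden baryon $X$. The construction has two limitations:

1. The interaction that transfers baryon number also erases it. The asymmetry must therefore be made late; their benchmark reheats to 270 MeV.
2. The decay asymmetry requires two species of $X$ at the TeV scale. The IND amplitude is proportional to $1/m_X$ and to a four-fermion coupling that the LHC now probes up to scales of 10 TeV [5]. This puts IND far beyond the reach of nucleon decay searches [6].

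Later work avoids these limitations in other theories. Mesogenesis obtains IND from a light mediator, but reheats at MeV-scale temperatures [7]. Císcar-Monsalvatje, Ibarra and Vandecasteele [8] allow the portal to equilibrate by generating an asymmetry in a second, separately conserved dark charge (see also [9]). The BMST hidden sector has no such charge, because neutralino exchange equilibrates $\Psi$ with $\Phi$.

We show that the SM already supplies a suitable charge, lepton flavor. Hylogenesis then has three stages:

1. Decays that conserve $B$ and total lepton number $L$ generate opposite electron and tau asymmetries.
2. Near $T=1$ GeV the tau mass pushes the tau asymmetry into neutrinos, leaving the leptons with a net electric charge. The quarks screen it. In doing so they draw baryon number from the hidden sector.
3. The transfer freezes out and the symmetric densities annihilate.

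Several ingredients are known. Sphalerons convert flavor asymmetries into baryon number through small mass effects [10,11]. Hypercharge neutrality can protect a baryon asymmetry [12]. Washout reactions can "wash in" an asymmetry from another charge [13], an idea also applied to DM [14]. Lepton asymmetries induce a baryon chemical potential near the QCD epoch [15]. What is new here, to our knowledge, is that this chemical potential separates baryon number between two sectors. The separation needs no violation of $B$ or $L$, no additional dark charge, and no CP violation in the hidden sector.

Section II defines the model, and Section III derives the asymmetries. Section IV treats supersymmetry breaking, Section V the phenomenology, and Section VI concludes. The Appendix bounds the asymmetry that the decay mechanism could produce with a light mediator.

## II. Supersymmetric Model

The superpotential extends that of the Minimal Supersymmetric Standard Model (MSSM):

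$$W=W_{\rm MSSM}+W_{\rm HS}+W_{\rm trans}+W_N .\tag{1}$$

Every term conserves $B$ and $L$.

### A. Hidden sector

We keep the DM multiplets and the broken $U(1)'$ of Ref. [4], with kinetic mixing $\kappa$, but use only one $X$:

$$W_{\rm HS}=m_XXX^c+\frac{\zeta}{2}X^c(Y_1^c)^2+\sum_{a=1,2}\mu_aY_aY_a^c+\gamma Y_1Y_2^cH'+\bar\gamma Y_1^cY_2H'^c+\mu'H'H'^c .\tag{2}$$

The $(B,U(1)')$ charges are $(1,0)$ for $X$, $(-\frac12,0)$ for $Y_1$, $(-\frac12,1)$ for $Y_2$ and $(0,1)$ for $H'$. Conjugate fields have opposite charges. We omit the coupling $XY_1^2$ of Ref. [4], for a reason given in Sec. IV.

For numerical work we take the lightest $B=-1/2$ states to form a nearly degenerate multiplet of mass $m$, with one Dirac fermion and two complex scalars. Its Yukawa coupling to $X^c$ is $y=\zeta\cos^2\vartheta$, where $\cos\vartheta$ is its $Y_1^c$ component.

### B. Baryon transfer

A vector-like color triplet $P$ couples as in case I of Ref. [4]:

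$$W_{\rm trans}=\lambda'XPU^c+\lambda''P^cS^cD^c+\mu_PPP^c .\tag{3}$$

The soft term $b_P\tilde P\tilde P^c$ mixes the scalars into eigenstates $\tilde P_{1,2}$. Their exchange gives

$$\mathcal L\supset C\,\epsilon_{\alpha\beta\gamma}(Xu^c_\alpha)(d^c_\beta s^c_\gamma)+{\rm h.c.},\qquad |C|=\frac{|\lambda'\lambda''b_P|}{m_{\tilde P_1}^2m_{\tilde P_2}^2}.\tag{4}$$

Our reference point, with $C$ evaluated at low energy, is

$$m=2.51\ {\rm GeV},\quad m_X=10\ {\rm GeV},\quad \zeta=0.4,\quad y=0.3,\quad C=(10\ {\rm TeV})^{-2}.\tag{5}$$

### C. Lepton sector

Two heavy Dirac singlets violate lepton flavor and CP, as in Ref. [16]:

$$W_N=\sum_{i=1,2}M_iN_iN_i^c+h_{i\alpha}N_iL_\alpha H_u,\qquad \alpha=e,\mu,\tau .\tag{6}$$

Any other source of a flavor asymmetry could replace this sector.

## III. Cosmology

We write $n_B$ and $n_h$ for the visible and hidden baryon densities, $n_{\rm tot}$ for their sum, and $n_\alpha$ for the lepton flavor densities. The corresponding ratios to entropy are $\eta_B,\eta_h,\eta_{\rm tot},\eta_\alpha$. We first compute $\eta_\alpha$, then solve the equilibrium conditions within each sector, and finally integrate the transfer between sectors.

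### A. CP-violating asymmetries

Each member of the $N_1$ multiplet has width $\Gamma_1=(hh^\dagger)_{11}M_1/8\pi$. Since $L$ is conserved, only the self-energy graph contributes to the one-loop CP asymmetry. Its absorptive part replaces the decay coupling by

$$h_{1\alpha}\to h_{1\alpha}+i\,\frac{(hh^\dagger)_{12}}{8\pi}\frac{M_1^2}{M_2^2-M_1^2}\,h_{2\alpha},\tag{7}$$

with $h\to h^*$ for the conjugate decay. Squaring gives the known $L$-conserving asymmetry [17],

$$|\epsilon_\alpha|\equiv\frac{|\Gamma_\alpha-\bar\Gamma_\alpha|}{2\Gamma_1}=\frac{\big|{\rm Im}[(hh^\dagger)_{12}h_{1\alpha}^*h_{2\alpha}]\big|}{4\pi(hh^\dagger)_{11}}\frac{M_1^2}{M_2^2-M_1^2}.\tag{8}$$

The signed asymmetries sum to zero, because $(hh^\dagger)_{12}(hh^\dagger)_{21}$ is real.

Suppose a field $\varphi$, which may be the inflaton, reheats the Universe to $T_{\rm RH}\ll M_1$. Let each of its decays yield on average $\mathcal N$ members of the $N_1$ multiplet, with particles and antiparticles equally likely. In the sudden-decay approximation,

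$$\eta_\alpha=\frac34\,\mathcal N\epsilon_\alpha\frac{T_{\rm RH}}{m_\varphi}.\tag{9}$$

As an example, take $h_1=h(1,0,1)/\sqrt2$, $h_2=h(1,0,\pm i)/\sqrt2$ and $M_2^2=2M_1^2$, so that $|\epsilon_\tau|=h^2/16\pi$. With $\mathcal N=1$, $m_\varphi=2.5M_1$, $M_1=10^4\,T_{\rm RH}$ and the appropriate sign of the phase,

$$\eta_\tau=-\eta_e=-5\times10^{-8}\,(h/0.29)^2 .\tag{10}$$

Flavor-changing scattering through virtual singlets has a rate $\lesssim h^4T^5/M_1^4$. At reheating this is at most about $0.6\ {\rm GeV}/T_{\rm RH}$ times the Hubble rate $H$. The same couplings therefore work from $T_{\rm RH}=10$ GeV up to at least $10^8$ GeV, where $m_\varphi=2.5\times10^{12}$ GeV.

Three later effects could alter these charges:

- **Slepton mixing.** Even very small mixing equilibrates the flavors while sleptons are in the plasma [18]. If $T_{\rm RH}$ is high enough to populate them, we require soft terms that conserve tau number. For $T_{\rm RH}$ of a few tens of GeV this requirement is absent.
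- **Sphalerons.** At $B-L=0$ they need $|\eta_\tau|\approx3\times10^{-5}$ to produce the observed baryon density [11]. For Eq. (10), with sleptons and heavy Higgs bosons above 3 TeV, they leave $|\eta_{\rm tot}|$ below one percent of that density. They leave none if reheating occurs well below 130 GeV.
- **Neutrino oscillations.** These become effective only at temperatures of order 10 MeV [19], after the transfer has ended.

### B. Decays, annihilations and equilibrium conditions

At $T\sim1$ GeV, where $H\sim10^{-18}$ GeV, weak interactions equilibrate the quark flavors. The hidden sector is also in equilibrium. The width for $X\to\bar\Psi\Phi^*$ is about $y^2m_X/32\pi\sim10^{-2}$ GeV, and neutralino exchange drives $\Phi\Phi\leftrightarrow\Psi\Psi$ [4]. For $\kappa=10^{-5}$ the $Z'$ width is of order $10^{-12}$ GeV, which keeps the two sectors at one temperature.

The plasma is therefore described by chemical potentials $\mu_B$, $\mu_Q$ and $\mu_\alpha$ in the visible sector, and one potential $\mu_h$ per unit of hidden baryon number. All are far smaller than $T$, so the densities are linear in them:

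$$n_B=\chi_{BB}\mu_B+\chi_{BQ}\mu_Q,\qquad n_Q^{\rm QCD}=\chi_{BQ}\mu_B+\chi_{QQ}\mu_Q,\qquad n_h=\chi_h\mu_h,\tag{11}$$

$$n_{\ell_\alpha}=\chi_\alpha(\mu_\alpha-\mu_Q),\qquad n_{\nu_\alpha}=\chi_\nu\mu_\alpha .\tag{12}$$

Here $\chi_{BB},\chi_{BQ},\chi_{QQ}$ are the full QCD susceptibilities. We neglect electroweak corrections to these relations.

Eliminating $\mu_\alpha$ with $n_\alpha=n_{\ell_\alpha}+n_{\nu_\alpha}$ gives

$$n_{\ell_\alpha}=w_\alpha(n_\alpha-\chi_\nu\mu_Q),\qquad w_\alpha\equiv\frac{\chi_\alpha}{\chi_\alpha+\chi_\nu}.\tag{13}$$

Electric neutrality, $n_Q^{\rm QCD}=\sum_\alpha n_{\ell_\alpha}$, then fixes

$$\mu_Q=\frac{\sum_\alpha w_\alpha n_\alpha-\chi_{BQ}\mu_B}{\bar\chi_Q},\qquad \bar\chi_Q\equiv\chi_{QQ}+\chi_\nu\sum_\alpha w_\alpha .\tag{14}$$

Inserting this in Eq. (11),

$$n_B=\bar\chi_B\,\mu_B+\xi\sum_\alpha w_\alpha n_\alpha,\qquad \xi\equiv\frac{\chi_{BQ}}{\bar\chi_Q},\qquad \bar\chi_B\equiv\chi_{BB}-\frac{\chi_{BQ}^2}{\bar\chi_Q}.\tag{15}$$

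The QCD susceptibilities form a covariance matrix and $\bar\chi_Q>\chi_{QQ}$, so $\bar\chi_B>0$.

Equation (15) shows that a plasma with $n_B=0$ can have $\mu_B\neq0$. A hidden sector with $n_h=0$ has $\mu_h=0$, so baryon number will flow between them.

### C. Boltzmann equation

Let $\mathcal R(T)$ be the equilibrium rate per volume of reactions that move one unit of baryon number, counting each pair of CP-conjugate reactions once. The operator $uds$ is neutral and carries chemical potential $\mu_B$. Detailed balance gives, to linear order,

$$\dot n_B+3Hn_B=\frac{2\mathcal R}{T}(\mu_h-\mu_B).\tag{16}$$

Substitute $\mu_h=(n_{\rm tot}-n_B)/\chi_h$ and Eq. (15). For adiabatic expansion,

$$\dot\eta_B=-\Gamma\,(\eta_B-\eta_{\rm eq}),\qquad \Gamma=\frac{2\mathcal R}{T}\left(\frac1{\chi_h}+\frac1{\bar\chi_B}\right),\tag{17}$$

$$\eta_{\rm eq}=(1-f)\,\eta_{\rm tot}+f\,\xi\sum_\alpha w_\alpha\eta_\alpha,\qquad f\equiv\frac{\chi_h}{\chi_h+\bar\chi_B}.\tag{18}$$

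The usual conclusion that an equilibrated portal erases the asymmetry is the special case $\eta_{\rm tot}=\eta_\alpha=0$.

Define $\mathcal D(t)=\int_t^\infty\Gamma\,dt'$. Then Eq. (17) reads $d(e^{-\mathcal D}\eta_B)=\eta_{\rm eq}\,d(e^{-\mathcal D})$, and so

$$\eta_B(\infty)=e^{-\mathcal D(t_i)}\eta_B(t_i)+\int_{t_i}^\infty\eta_{\rm eq}\,d\big(e^{-\mathcal D}\big).\tag{19}$$

If the portal equilibrates, $\mathcal D(t_i)\gg1$. The initial value is then forgotten, and the integral is an average with positive weight and unit norm.

Now set $\eta_{\rm tot}=\sum_\alpha\eta_\alpha=0$. Electrons and muons are effectively massless, so $w_e=w_\mu=2/3$. This gives our main result:

$$\boxed{\ \eta_B=-\eta_h=-\bar c\,\eta_\tau,\qquad \bar c=\int c\;d\big(e^{-\mathcal D}\big),\qquad c(T)=\frac{\chi_h}{\chi_h+\bar\chi_B}\,\frac{\chi_{BQ}}{\bar\chi_Q}\left(\frac23-w_\tau\right).\ }\tag{20}$$

It holds to all orders in the strong coupling and for any hidden spectrum in internal equilibrium.

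The symmetric DM density annihilates later, at $T\sim m/20$. For an effective DM–$Z'$ coupling of 0.1 and $m_{Z'}=2$ GeV, the cross section of Ref. [4] gives $\langle\sigma v\rangle\approx2\times10^{-24}\ {\rm cm^3/s}$, well above the $3\times10^{-26}\ {\rm cm^3/s}$ required there. Two DM particles remain per baryon, so their mean mass is

$$m=\frac{m_p}{2}\frac{\Omega_{\rm DM}}{\Omega_{\rm b}}=2.51\pm0.03\ {\rm GeV}.\tag{21}$$

This prediction of hylogenesis is preserved, and it does not depend on $\bar c$.

### D. Size of the asymmetry

**Susceptibilities.** A free particle with $g$ spin and color states contributes $g\,k\,T^2/6$, times the relevant charges. For fermions and bosons respectively,

$$k_{F,B}(x)=\frac{6x^2}{\pi^2}\sum_{n\ge1}(\mp1)^{n+1}K_2(nx),\qquad x=\frac{\rm mass}{T}.\tag{22}$$

Write $k_i=k_F(m_i/T)$ and treat $u,d,s$ as massless. In units of $T^2/6$,

$$\chi_{BB}=\tfrac23(3+k_c+k_b),\qquad \chi_{BQ}=\tfrac23(2k_c-k_b),\qquad \chi_{QQ}=\tfrac23(6+4k_c+k_b),\tag{23}$$

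$$\chi_\nu=1,\qquad \frac23-w_\tau=\frac23\,\frac{1-k_\tau}{1+2k_\tau},\qquad \chi_h=\tfrac12\big[k_F(m/T)+k_B(m/T)\big].\tag{24}$$

We keep only the lightest hidden multiplet in $\chi_h$. Heavier states increase $f$.

Since $k_c>k_b$ and $k_\tau<1$, we have $c>0$, and nothing cancels in the average. The effect is largest when the tau is partly nonrelativistic while charm quarks and DM are still abundant. This happens near 1 GeV.

**Transfer rate.** Equation (4) gives $|\mathcal M|^2\propto(p_X\cdot p_u)(p_d\cdot p_s)$ and the partial width [5]

$$\Gamma_v\equiv\Gamma(X\to uds)=\frac{|C|^2m_X^5}{1024\pi^3}.\tag{25}$$

The normalized quark spectra in $x=2E/m_X$ are $g_u=12x^2(1-x)$ and $g_d=g_s=2x^2(3-2x)$.

Consider $X$ at rest in the plasma, to first order in the quark occupation number $n_F$. Pauli blocking subtracts $\Gamma_v\int dx\,n_F\,g_q(x)$ for each quark. By crossing, $X\bar q\to qq$ adds $\Gamma_v\int dx\,n_F\,g_q(-x)$. Since $\sum_q[g_q(-x)-g_q(x)]=40x^3$, the relative correction is

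$$40\int_0^\infty\frac{x^3\,dx}{e^{zx/2}+1}=\frac{112\pi^4}{3z^4},\qquad z\equiv\frac{m_X}{T}.\tag{26}$$

The same coefficient appears in the free thermal baryon correlator [20]. The omitted terms are exponentially small at large $z$.

For a moving $X$ the correction is quadratic in its four-momentum, and angular averaging multiplies it by $1+4\mathbf p^2/3m_X^2$. Integrating with the measure $2\,d^3p\,(2\pi)^{-3}e^{-E/T}m_X/E$ and using $K_3=K_1+4K_2/z$ gives

$$\mathcal R=\frac{\Gamma_vm_X^2T}{\pi^2}\left[K_1(z)+\frac{112\pi^4}{3z^4}K_3(z)\right].\tag{27}$$

Off-shell $X$ exchange adds a rate of order $(yC/m_X)^2T^7$ to $\Gamma$. At the reference point and $T=1$ GeV this is a few percent of the on-shell term, and we neglect it.

**Evaluation.** Table I evaluates these formulas at the point (5). We use $m_c=1.27$ GeV, $m_b=4.18$ GeV, $m_\tau=1.777$ GeV and $g_*=75$, so that $H=1.18\times10^{-18}\,T^2/{\rm GeV}$ and $\mathcal D=\int_0^T(\Gamma/H)\,d\ln T'$.

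| $T$ (GeV) | $\chi_{BQ}$ | $\bar\chi_Q$ | $\bar\chi_B$ | $\chi_h$ | $\frac23-w_\tau$ | $10^3c$ | $\Gamma/H$ | $e^{-\mathcal D}$ |
|---|---|---|---|---|---|---|---|---|
| 0.5 | 0.57 | 6.80 | 2.24 | 0.080 | 0.353 | 1.0 | 0.004 | 1.00 |
| 0.7 | 0.82 | 7.51 | 2.36 | 0.227 | 0.203 | 1.9 | 0.16 | 0.98 |
| 0.85 | 0.91 | 7.85 | 2.44 | 0.347 | 0.142 | 2.1 | 0.76 | 0.91 |
| 1.0 | 0.96 | 8.10 | 2.51 | 0.460 | 0.104 | 1.9 | 2.4 | 0.72 |
| 1.2 | 0.97 | 8.35 | 2.61 | 0.589 | 0.073 | 1.6 | 7.8 | 0.31 |
| 1.5 | 0.95 | 8.60 | 2.74 | 0.743 | 0.047 | 1.1 | 30 | 0.01 |

*Table I. Susceptibilities in units of $T^2/6$, conversion factor and transfer rate. The last column follows from interpolating $\Gamma/H$ by a power law between rows.*

About 99% of the weight lies between 0.5 and 1.5 GeV. A trapezoidal sum over the table gives $\bar c\approx1.7\times10^{-3}$, so

$$\eta_B\approx8.7\times10^{-11}\left(\frac{-\eta_\tau}{5.1\times10^{-8}}\right).\tag{28}$$

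The source (10) therefore reproduces the observed asymmetry.

The result is insensitive to errors in the rate: across the table $\Gamma/H$ changes by nearly four orders of magnitude, while $c$ changes by a factor of two. The main uncertainty is the free-quark value of $\chi_{BQ}$. QCD corrections rescale the required $\eta_\tau$, but do not affect Eqs. (20) and (21).

Equation (18) also covers a flavor-universal lepton asymmetry $\eta_L$ created after sphaleron freeze-out. In that case $\eta_{\rm eq}\approx1.2\times10^{-2}\,\eta_L$ at 1 GeV.

## IV. Supersymmetry Breaking

The scalar $\tilde X$ couples to colored states, so its soft mass is naturally at the TeV scale. We assume that its mass squared is positive and take $m_{\tilde X}=3$ TeV. This breaking must not reach the DM.

For $m_X\to0$ and $\kappa\to0$, the fields $X^c$, $Y^{(c)}_a$, $H'^{(c)}$ and the $U(1)'$ multiplet decouple from all others. Any soft term that the baryon portal induces among them therefore carries a power of $m_X$, to all orders.

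At one loop the relevant vertex is the trilinear term in $|m_X\tilde X+\frac\zeta2(\tilde Y_1^c)^2|^2$. Subtracting the supersymmetric value of the resulting self-energy, and neglecting $m$ relative to $m_X$, gives

$$\delta m^2_{Y_1^c}=\zeta^2m_X^2\int\!\frac{d^4k_E}{(2\pi)^4}\frac1{k^2}\left[\frac1{k^2+m_X^2}-\frac1{k^2+m_{\tilde X}^2}\right]=\frac{\zeta^2m_X^2}{16\pi^2}\ln\frac{m_{\tilde X}^2}{m_X^2}\approx1.2\ {\rm GeV}^2 .\tag{29}$$

This shifts the DM scalar mass by about 0.2 GeV. An equally large coupling $XY_1^2$ would instead induce $\zeta^2m_{\tilde X}^2/16\pi^2\sim(100\ {\rm GeV})^2$. Its omission from Eq. (2) is protected by nonrenormalization.

A soft term $B_Xm_X\tilde X\tilde X^c$ lowers the squared mass of $\tilde X^c$ to $m_X^2(1-|B_X|^2/m_{\tilde X}^2)$. For $|B_X|\le m_{\tilde X}/2$ this scalar remains heavy enough to decay promptly to $\Psi\Psi$.

We have checked radiative stability only, and have not constructed a mediation sector. At high $T_{\rm RH}$, the usual mediation-dependent limits from gravitino production also apply.

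## V. Phenomenology

### A. Induced nucleon decay

Integrating out $X$ gives

$$\mathcal L_{\rm eff}=\frac1{\Lambda^3}\epsilon_{\alpha\beta\gamma}(d_R^\alpha s_R^\beta)(u_R^\gamma\Psi_R)\Phi+{\rm h.c.},\qquad \frac1{\Lambda^3}=\frac{|yC|}{m_X},\tag{30}$$

where $\Phi$ is the light component of $\tilde Y_1^{c*}$. The reference point has $\Lambda=1.5$ TeV.

Both $\Psi p\to\Phi^*K^+$ and $\Phi p\to\bar\Psi K^+$ are open when the mass splitting is below $m_p-m_K=0.44$ GeV. In the degenerate limit the kaon momentum is $|\mathbf p_K|=0.69$ GeV. The transfer $q=p-p_K$, with $p$ the proton momentum, has $q^0=0.092$ GeV and $q^2=-0.46\ {\rm GeV}^2$.

Up to a phase, the hadronic matrix element is $P_R(W_0-W_1\gamma\cdot q)u_p$. Leading-order chiral perturbation theory [21] gives

$$W_0=\frac\beta{f_\pi}\left[1+\sum_{j}b_j\frac{m_pm_j+q^2}{m_j^2-q^2}\right],\qquad W_1=\frac\beta{f_\pi}\sum_jb_j\frac{m_p+m_j}{m_j^2-q^2}.\tag{31}$$

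The sums run over the hyperons $\Lambda^0$ and $\Sigma^0$, with $b_{\Lambda^0}=(D+3F)/6$ and $b_{\Sigma^0}=(F-D)/2$. We use $D=0.80$, $F=0.46$, $f_\pi=0.131$ GeV and $\beta=0.0144\ {\rm GeV}^3$ [22]. Then $W_0=0.117\ {\rm GeV}^2$ and $W_1=0.027$ GeV.

With $k$ the momentum of the hidden fermion,

$$\sum|\mathcal M|^2=\frac2{\Lambda^6}\Big[W_0^2\,k\!\cdot\!p-2W_0W_1m_p\,k\!\cdot\!q+W_1^2\,(2\,k\!\cdot\!q\;p\!\cdot\!q-q^2\,k\!\cdot\!p)\Big],\tag{32}$$

$$\sigma v=\frac{|\mathbf p_K|\sum|\mathcal M|^2}{16\pi g_{\rm in}\,m\,m_p(m+m_p)} .\tag{33}$$

Here $g_{\rm in}=4$ for an incoming $\Psi$ and $g_{\rm in}=2$ for an incoming $\Phi$. At $\Lambda=1$ TeV the two cross sections are $3.1\times10^{-40}$ and $7.0\times10^{-40}\ {\rm cm^3/s}$.

In a degenerate multiplet, half of the DM is $\Psi$ and a quarter is $\Phi$. The other scalar does not appear in Eq. (30). For a local density of $0.4\ {\rm GeV/cm^3}$,

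$$\tau(p\to K^+)\approx7\times10^{33}\ {\rm yr}\left(\frac{m_X}{10\ {\rm GeV}}\right)^2\left(\frac{0.3}{y}\right)^2\left(\frac{10^{-8}\ {\rm GeV}^{-2}}{C}\right)^2 .\tag{34}$$

The same couplings with $m_X=1$ TeV, the mass used in Ref. [4], give $7\times10^{37}$ years.

Direct lattice form factors suggest that chiral estimates of lifetimes are too short by a factor of two to three [22]. For comparison, Super-Kamiokande finds $\tau(p\to K^+\bar\nu)>5.9\times10^{33}$ years [23], and Hyper-Kamiokande and DUNE aim beyond $10^{34}$ years [24]. These figures refer to 0.34 GeV kaons, so testing Eq. (34) needs a dedicated search.

### B. Precision probes

Elastic scattering proceeds through the $Z'$. For the parameters of Sec. III, the estimate of Ref. [4] gives about $4\times10^{-44}\ {\rm cm}^2$ per nucleon. The DarkSide-50 limit is $6\times10^{-43}\ {\rm cm}^2$ at 3 GeV and weaker at lower masses [25].

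### C. High-energy colliders

The fermion $X$ decays invisibly, so Eq. (4) produces monojets. The recast of Ref. [5] excludes contact scales of up to 10 TeV in this channel, depending on flavor.

Take $\lambda'=\lambda''=1$ and maximally mixed scalars with $m_{\tilde P_{1,2}}=7$ and 14 TeV. Then $|C|=(11.4\ {\rm TeV})^{-2}$ at the matching scale, which satisfies that limit. QCD running down to $m_X$ increases $C$ by a factor of about 1.3 and gives the value in Eq. (5).

## VI. Conclusions

Baryon transfer in equilibrium can generate the asymmetries of hylogenesis instead of erasing them.

- The final visible and hidden baryon densities are given by Eq. (20). The DM mass remains fixed at 2.5 GeV.
- The hidden sector needs one mediator and no CP violation. Washout no longer limits the reheating temperature, provided that tau number is conserved after reheating.
- The required tau asymmetry is about 600 times smaller than in sphaleron conversion, and it produces the DM as well.
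- The mediator can lie at the hidden mass scale without destabilizing the DM mass. This returns IND to lifetimes near $10^{34}$ years.

The size of $\eta_\tau$ is fitted, as the decay asymmetry was in Ref. [4]. The mechanism does not guarantee an observable IND rate, since $y$ may be small or the DM mass splitting large. The origin of the hidden supersymmetric masses also remains open, although they can now all be of the same order.

## Appendix: Decay hylogenesis with a light mediator

We check whether the decay mechanism could reach the same region of $m_X$ and $\Lambda$. The argument is analogous to the Davidson–Ibarra bound [26].

Take two copies of $X$, with masses $m_1<m_2$ and couplings $C_a,y_a$ of the form used above. Let $c_a=C_ay_a/m_a$, so that $\Lambda^{-3}=|c_1+c_2|$. The visible and hidden widths of $X_1$ are $m_1A_v|C_1|^2$ and $m_1A_h|y_1|^2$, where

$$A_v=\frac{m_1^4}{1024\pi^3},\qquad A_h\le\frac1{32\pi}.\tag{A1}$$

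The absorptive part of the hidden loop shifts $C_1$ by $iA_hy_1^*y_2C_2\,m_1m_2/(m_2^2-m_1^2)$. The baryon number produced per decaying $X_1\bar X_1$ pair is therefore

$$|\epsilon_X|=\frac{4A_vA_h\,|{\rm Im}(C_1^*y_1^*C_2y_2)|}{A_v|C_1|^2+A_h|y_1|^2}\,\frac{m_1m_2}{m_2^2-m_1^2}.\tag{A2}$$

Since ${\rm Im}(c_1^*c_2)={\rm Im}[c_1^*(c_1+c_2)]$, the imaginary part is at most $|C_1y_1|m_2/\Lambda^3$. The first denominator is at least $2\sqrt{A_vA_h}\,|C_1y_1|$. Hence

$$|\epsilon_X|\le\frac{1}{64\sqrt2\,\pi^2}\,\frac{(m_1/\Lambda)^3}{1-m_1^2/m_2^2}.\tag{A3}$$

Each pair carries an energy of at least $2m_1$, so decays at temperature $T$ yield $\eta_B\le\frac38|\epsilon_X|T/m_1$.

For $m_1=10$ GeV, $\Lambda=1.5$ TeV and $m_2\ge2m_1$, Eq. (A3) gives $|\epsilon_X|\le4.5\times10^{-10}$. This is six orders of magnitude below the $3.7\times10^{-4}$ needed in the cosmology of Ref. [4]. Even if $X_1$ carried all the energy of the Universe, decays at $T\le1.5$ GeV, late enough to escape a washout rate like that of Table I, would give $\eta_B\le2.5\times10^{-11}$. Nearly degenerate mediators are not excluded by this argument.
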